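\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\normal}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title[Rationally solvable quotients of one-relator groups]{A short proof of Linton's theorem on rationally solvable quotients of one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linton proved that the rational derived series of a one-relator group stabilises by its $\omega^{\text{th}}$ term, and that this term is the normal closure of one element. We give a short and elementary proof, which reads the whole statement off a single spanning tree in a Cayley graph.
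\end{abstract}

\maketitle

\section{Introduction}

The \emph{rational derived series} of a group $G$ starts at $G^{(0)}_{\Q} = G$ and continues by the rule
\[
G^{(n+1)}_{\Q} = \left\{g\in G^{(n)}_{\Q} \bigm\vert g^j\in \left[G^{(n)}_{\Q}, G^{(n)}_{\Q}\right] \text{ for some } j\geqslant 1\right\},
\]
so that its factors are torsion-free abelian. We write $G^{(\omega)}_{\Q}$ for the intersection of these subgroups, and $G^{(\omega+1)}_{\Q}$ for the result of applying the rule once more. The group $G$ is \emph{residually rationally solvable} when $G^{(\omega)}_{\Q} = 1$. Homomorphisms respect the series, so $G/G^{(\omega)}_{\Q}$ is always the largest quotient of $G$ with this property.

Baumslag showed that one-relator groups with a positive relator are residually solvable \cite{Ba71}. On the other hand, in his group $\langle a, t \mid a = [a, t^{-1}at]\rangle$ from \cite{Ba69}, the normal closure of $a$ is non-trivial and perfect. Linton \cite[Theorem 1.1]{Li24a} proved that, over the rationals, this example is a model for the general case. The purpose of this note is to give a simpler proof of his theorem. Lengths are measured in a fixed free basis.

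\begin{theorem}[Linton]
\label{main}
Let $w$ be an element of a free group $F$ and put $G = F/\normal{w}$. Then there exist $r\in F$ and an integer $k\geqslant 1$ such that $|r|\leqslant |w|$, $w\in r^k[\normal{r}, \normal{r}]$ and
\[
G^{(\omega+1)}_{\Q} = G^{(\omega)}_{\Q} = \normal{r}_G.
\]
Consequently, $F/\normal{r}$ is the largest residually rationally solvable quotient of $G$.
\end{theorem}

We work in the Cayley graph of $G/G^{(\omega)}_{\Q}$, where $w$ traces out a 1-cycle $\delta$. We give each translate of $\delta$ a height in a well-ordered set and mark one of its edges, in such a way that any other translate using that edge is strictly higher. The unmarked edges turn out to form a forest. A lowest translate has only one marked edge, so $\delta$ is a multiple of an embedded circle; this circle gives $r$. By induction on height, every loop can be pushed across translates of the circle into the forest, so $r$ normally generates $G^{(\omega)}_{\Q}$. The forest is in fact a tree, and this yields another conclusion of \cite{Li24a} at no extra cost.

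\begin{corollary}[Linton]
\label{free}
For every one-relator group $G$, there is an integer $m\geqslant 0$ such that $G^{(m)}_{\Q}/G^{(\omega)}_{\Q}$ is free.
\end{corollary}

The proof in \cite{Li24a} has three parts. First, a transfinite theory of weakly reducible 2-complexes shows that certain maps to locally indicable groups have free kernel. Second, $r$ is found using the Burns--Hale theorem \cite{BH72} and unique products. Third, the rational derived series of $G$ is matched with that of $F/\normal{r}$, whose intersection is computed from the first part and Magnus' theorem on free groups \cite{Ma35}. Here one marking (\cref{marking}) does the work of all three parts, and we never have to study the series of $F/\normal{r}$. A later theorem of Linton \cite{Li24b}, on right orderable groups with cyclic relation module, gives another way to obtain $r$, but only once the equality $G^{(\omega+1)}_{\Q} = G^{(\omega)}_{\Q}$ is known.

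Several of our ideas come from earlier work. Taking $r$ from the support of $\delta$ is Linton's idea. The induction in \cref{heights}, which works outwards along a map to $\Z$ using top and bottom layers, is a combinatorial form of the one in \cite[Proposition 2.2]{Li24a}. That argument builds on Howie's towers \cite{Ho81,Ho82}, and the use of extreme layers in locally indicable groups goes back to Higman \cite{Hi40}. Ordered 2-cells with distinguished edges appear in the slim structures of Helfer--Wise \cite{HW16}; compare also the stackings of Louder--Wilton \cite{LW17}. What we add is a well-founded height function that pulls back from one solvable quotient, and the observation that the unmarked edges then form a forest.

None of the results just mentioned is used below. The proof needs only the basic facts about fundamental groups and homology of graphs.

\section{Translates of a finite set in a locally indicable group}

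A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. We order $\N^d$ lexicographically, which makes it well-ordered.

\begin{lemma}
\label{heights}
Let $K$ be a locally indicable group acting freely on a set $E$, and let $A\subset E$ satisfy $1\leqslant |A|\leqslant d$. There is a function $\eta\colon K\to \N^d$, and a point $e_g\in gA$ for each $g\in K$, such that
\[
e_g\in hA \text{ and } h\neq g \quad\Longrightarrow\quad \eta(g)<\eta(h).
\]
\end{lemma}

\begin{proof}
We induct on $d$. It suffices to treat the intersection of $A$ with one orbit that it meets, so we may assume that $E = K$ and $1\in A$. If $A = \{1\}$, take $\eta = 0$ and $e_g = g$. This covers the case $d=1$.

Otherwise there is an epimorphism $\phi\colon \langle A\rangle\to\Z$. Choose representatives $t$ for the left cosets of $\langle A\rangle$, with $1$ among them, and extend $\phi$ to a function on $K$ by setting $\phi(tx) = \phi(x)$ for $x\in\langle A\rangle$. Then
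\[
\phi(ga) = \phi(g)+\phi(a) \qquad \text{for all } g\in K,\ a\in A.
\]
Let $A^+$ and $A^-$ be the subsets of $A$ on which $\phi|_A$ is largest and smallest. They are proper subsets, since $\phi(1) = 0$ and $\phi$ does not vanish on all of $A$. By induction they have functions $\eta^{\pm}\colon K\to\N^{d-1}$ and points $e_g^{\pm}\in gA^{\pm}$ as in the statement. Define
\begin{align*}
\eta(g) &= \left(|\phi(g)|, \eta^+(g)\right), & e_g &= e_g^+ && \text{if } \phi(g)\geqslant 0,\\
\eta(g) &= \left(|\phi(g)|, \eta^-(g)\right), & e_g &= e_g^- && \text{if } \phi(g)< 0.
\end{align*}

Suppose that $e_g = ga = hb$ with $a, b\in A$ and $h\neq g$. If $\phi(g)\geqslant 0$, then $a\in A^+$ and so
\[
\phi(h)-\phi(g) = \phi(a)-\phi(b)\geqslant 0.
\]
If this inequality is strict, then $|\phi(g)|<|\phi(h)|$. If not, then $\phi(g) = \phi(h)$ and $b\in A^+$, whence $\eta^+(g)<\eta^+(h)$. Either way $\eta(g)<\eta(h)$. When $\phi(g)<0$, the same argument applies with $A^-$ in place of $A^+$ and the displayed inequality reversed.
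\end{proof}

\section{Marking edges in the Cayley graph}
\label{sec:marking}

From now on, $F$ is free with basis $S$ and $G = F/\normal{w}$. Let $N_n$ and $N = \bigcap_n N_n$ be the preimages in $F$ of $G^{(n)}_{\Q}$ and $G^{(\omega)}_{\Q}$, and put
\[
Q_n = F/N_n, \qquad Q = F/N.
\]
Each $Q_n$ is locally indicable. Indeed, a non-trivial finitely generated subgroup lies in $N_i/N_n$ but not in $N_{i+1}/N_n$ for some $i<n$. It then has non-trivial image in the torsion-free abelian group $N_i/N_{i+1}$, and so maps onto $\Z$.

Let $\Gamma$ be the Cayley graph of $Q$. It has an oriented edge from $g$ to $gs$ for each pair $(g, s)\in Q\times S$, so loops and multiple edges are allowed, and $Q$ acts freely on the edges from the left. Define $\Gamma_n$ in the same way for $Q_n$, and let $p_n\colon\Gamma\to\Gamma_n$ be the natural covering. Its fibres are the orbits of $N_n/N$. Since these subgroups decrease and intersect trivially, $p_n$ is injective on any given finite set of edges once $n$ is large enough.

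A \emph{cycle} will mean a cellular 1-cycle with integer coefficients, and its \emph{support} is the finite set of edges with non-zero coefficient. Reading words as paths identifies $N$ with $\pi_1(\Gamma, 1)$. For $u\in N$, let $[u]$ be the cycle traced out by $u$. The map $u\mapsto [u]$ is the Hurewicz homomorphism, so it is onto the group of cycles and has kernel $[N, N]$. We put $\delta = [w]$ and write $\Delta$ for the support of $\delta$.

\begin{lemma}
\label{filling}
Let $z$ be a non-zero cycle in $\Gamma$. For every sufficiently large $n$, there is an equation
\begin{equation}
\label{eq:filling}
0\neq j\cdot p_n(z) = \sum_{i=1}^{t} c_i\cdot p_n(g_i\delta)
\end{equation}
in which $j$ and the $c_i$ are non-zero integers and $g_1, \ldots, g_t\in Q$ have distinct images in $Q_n$.
\end{lemma}

\begin{proof}
For large $n$, the map $p_n$ is injective on the support of $z$, so $p_n(z)\neq 0$. Write $z = [u]$ with $u\in N$. Since $u\in N_{n+1}$, we have $u^j\in [N_n, N_n]\normal{w}$ for some $j\geqslant 1$. Now apply the Hurewicz homomorphism of $\Gamma_n$. It sends $u$ to $p_n(z)$, kills $[N_n, N_n]$, and sends $fwf^{-1}$ to $p_n(g\delta)$, where $g = fN$. This last cycle depends only on the image of $g$ in $Q_n$, so collecting terms gives \eqref{eq:filling}.
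\end{proof}

In the next statement, we call $\eta(g)$ the \emph{height} of $g$, and we call the edges $e_g$ \emph{marked}.

\begin{proposition}
\label{marking}
Suppose that $\delta\neq 0$. There are integers $m$ and $d$, a function $\eta\colon Q\to\N^d$, and an edge $e_g\in g\Delta$ for each $g\in Q$, with the following properties.
\begin{enumerate}
\item\label{invariant} If $x\in N_m/N$, then $e_{xg} = xe_g$ and $\eta(xg) = \eta(g)$.
\item\label{lower} If $e_g\in h\Delta$ and $h\neq g$, then $\eta(g)<\eta(h)$.
\item\label{forest} The support of every non-zero cycle in $\Gamma$ contains a marked edge.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $m$ so that $p_m$ is injective on $\Delta$, and hence on each translate of $\Delta$. Write $\bar g$ for the image in $Q_m$ of $g\in Q$. Apply \cref{heights} to the action of $Q_m$ on the edges of $\Gamma_m$, with $A = p_m(\Delta)$ and $d = |\Delta|$. This gives a function $\bar\eta\colon Q_m\to\N^d$ and edges $\bar e_q\in qA$ for $q\in Q_m$. Put $\eta(g) = \bar\eta(\bar g)$, and let $e_g$ be the unique edge of $g\Delta$ lying over $\bar e_{\bar g}$. Then (\ref{invariant}) holds by construction.

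For (\ref{lower}), suppose that $e_g\in h\Delta$, so that $\bar e_{\bar g}\in \bar hA$. If $\bar g\neq\bar h$, then $\eta(g)<\eta(h)$ by \cref{heights}. If $\bar g = \bar h$, then $g^{-1}e_g$ and $h^{-1}e_g$ are edges of $\Delta$ with the same image under $p_m$. They are therefore equal, and so $g = h$.

For (\ref{forest}), let $z$ be a non-zero cycle and take an equation \eqref{eq:filling} with $n\geqslant m$. Number its terms so that $g = g_1$ has the greatest height. By (\ref{invariant}), the edges of $\Gamma$ lying over $p_n(e_g)$ are the marked edges $e_{xg}$ with $x\in N_n/N$. Suppose that such an edge lies in $g_i\Delta$. As $\eta(xg) = \eta(g)\geqslant\eta(g_i)$, property (\ref{lower}) forces $xg = g_i$. Since the $g_i$ have distinct images in $Q_n$, this means that $i = 1$ and $x = 1$. Thus the coefficient of $p_n(e_g)$ on the right of \eqref{eq:filling} is $c_1$ times the coefficient of $e_g$ in $g\delta$, which is not zero. It follows that one of the edges $e_{xg}$ lies in the support of $z$.
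\end{proof}

\section{The largest residually rationally solvable quotient}

We keep the notation of \cref{sec:marking}.

\begin{proof}[Proof of \cref{main}]
If $\delta = 0$, then $\Gamma$ has no non-zero cycles by \cref{filling}. So $\Gamma$ is a tree, $N = 1$ and $w = 1$, and we may take $r = 1$ and $k = 1$. Assume now that $\delta\neq 0$, and mark edges as in \cref{marking}. Let $T\subset\Gamma$ consist of all the vertices and all the unmarked edges. By (\ref{forest}), $T$ is a forest.

We first find $r$ and $k$. Being the support of a non-zero cycle, $\Delta$ contains the edges of an embedded circle $C$. Orient $C$ and let $\rho$ be the resulting cycle, whose non-zero coefficients are $\pm1$. Choose $g\in Q$ of least height. By (\ref{lower}), the only marked edge in $g\Delta$ is $e_g$, and by (\ref{forest}) this edge lies on $gC$. Hence, after reversing $C$ if necessary, there is an integer $k\geqslant 1$ such that $e_g$ has coefficient zero in $g(\delta-k\rho)$. The support of this cycle contains no marked edge, so (\ref{forest}) gives
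\[
\delta = k\rho.
\]
Let $u$ be the label of a shortest path from $1$ to $C$, let $c$ be the label of $C$ read from the end of that path, and put $r = ucu^{-1}\in N$. Then $[r] = \rho$, and therefore
\begin{equation}
\label{eq:power}
w\in r^k[N, N].
\end{equation}
The loop $w$ travels from $1$ to $C$, crosses every edge of $C$, and returns to $1$. Thus $|w|\geqslant 2|u|+|c|\geqslant |r|$.

Next we show that $N = \normal{r}$. Form a 2-complex $Y$ by attaching a disc to $\Gamma$ along $gC$ for each $g\in Q$, so that $\pi_1(Y, 1) = N/\normal{r}$. We claim that each marked edge $e_g$ is homotopic in $Y$, relative to its endpoints, to a path in $T$. The disc on $gC$ gives a homotopy from $e_g$ to the complementary arc of $gC$. By (\ref{lower}), each marked edge on this arc has the form $e_h$ with $\eta(h)<\eta(g)$. Since $\N^d$ is well-ordered, the claim follows by induction on height. So every loop in $Y$ is homotopic to a loop in the forest $T$. Hence $Y$ is simply connected, which says that $N = \normal{r}$.

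We now have $G^{(\omega)}_{\Q} = \normal{r}_G$, and \eqref{eq:power} reads $w\in r^k[\normal{r}, \normal{r}]$. The abelianisation of $\normal{r}_G$ is generated by the images of the conjugates of $r$. As $w$ is trivial in $G$, each of these has order dividing $k$. This abelianisation is therefore a torsion group, and so $G^{(\omega+1)}_{\Q} = G^{(\omega)}_{\Q}$.
\end{proof}

\begin{proof}[Proof of \cref{free}]
If $\delta = 0$, then $G = F$ and $N=1$, so $m = 0$ will do. Otherwise, we have just seen that the endpoints of each marked edge are joined by a path in the forest $T$, so $T$ is a tree. By (\ref{invariant}), it is invariant under $N_m/N\cong G^{(m)}_{\Q}/G^{(\omega)}_{\Q}$. This group acts on $T$ freely and without inversions, so it is free.
\end{proof}

\begin{example}
Let $F$ be free on $a$ and $b$, let $F' = [F, F]$, and take any $w\in (aba^{-1}b^{-1})^k[F', F']$ with $k\geqslant 1$. Here $Q = Q_1 = \Z^2$, the graph $\Gamma$ is the square grid, and $\delta$ is $k$ times the boundary of a unit square. Run the proof of \cref{heights} on the orbit of horizontal edges, with $\phi(a^ib^j) = j$. It marks the top side of each square above the horizontal axis, and the bottom side of each square below it. The tree $T$ is then the union of the horizontal axis and all the vertical lines, and $r = aba^{-1}b^{-1}$.
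\end{example}

\end{document}
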